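\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\cS{{\mathcal S}}\def\cX{{\mathcal X}}\def\cY{{\mathcal Y}}
\def\cU{{\mathcal U}}\def\cE{{\mathcal E}}
\def\E{{\mathbb E}}\def\nn{\nonumber}

\begin{document}
\title{The Second-Order Feedback Coding Rate of NOST Channels, With and Without Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Noisy Output is the STate (NOST) channel draws its state from the previous output. Shemuel, Sabag and Permuter found its feedback capacity $C$, with and without causal state information at the encoder, under a connectivity assumption. We determine the second-order term and remove the assumption. For a connected channel, the largest code with block length $n$ and error probability $\epsilon\in(0,1)$ satisfies $\log M^*=nC+\sqrt n\,\Gamma(\epsilon)+O(\log n)$, where $\Gamma$ is an explicit function of two single-letter variances. If both variances vanish, the remainder is $O(n^{1/3})$. Neither order can be reduced in general. The result is new even for memoryless channels, where it shows that timid/bold coding is second-order optimal, a question left open by Wagner, Shende and Altu\u{g}. For an arbitrary NOST channel, we obtain the feedback capacity, every $\epsilon$-capacity, and the limiting error probability on the $\sqrt n$ scale.
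\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{inite-state} channels (FSCs) \cite{Gallager} are a standard model for communication with memory. Their feedback capacity is generally described by limits of directed information \cite{PWG}, and single-letter formulas are rare. Chen and Berger \cite{ChenBerger} gave one for channels whose state is determined by the previous output, under strong irreducibility and aperiodicity conditions. Shemuel, Sabag and Permuter \cite{NOST} allowed the state to be a noisy function of that output, weakened the conditions to connectivity, and also treated causal state information (CSI) at the encoder. Later work has addressed general FSCs with CSI \cite{SSP}, duality upper bounds \cite{Duality}, and conditions under which feedback does not help \cite{ZCW}. All of these results concern the first-order term. When irreducibility fails, dynamic programming equations for the directed information are given in \cite{KCT}. However, an expected information rate need not be reliably achievable on a non-ergodic channel.

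Second-order terms are well understood for discrete memoryless channels (DMCs) without feedback \cite{Strassen,PPV}, and for several channels whose state is unaffected by the input \cite{TT}. With feedback the picture is incomplete even for DMCs. The closest work is that of Wagner, Shende and Altu\u{g} \cite{WSA}. Let $V_-$ and $V_+$ be the smallest and largest variances of the information density among capacity-achieving input distributions. Their \emph{timid/bold} scheme, based on a control problem solved by McNamara \cite{McNamara}, uses variance $V_-$ when the transmission is going well and $V_+$ otherwise. For $V_->0$ it attains the coefficient $\Gamma(\epsilon)$ in \eqref{eq:Gamma} below \cite[Th.~2]{WSA}. They prove a matching converse when $V_-=V_+>0$ \cite[Th.~3]{WSA}. Their general converse \cite[Th.~4]{WSA} replaces $V_\pm$ by the extreme variances of individual input letters, which it requires to be positive. It does not match in general, and they leave the optimality of the scheme open. The analogous gap appears in recent work on identification with feedback \cite{MDJ}.

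This paper strengthens the capacity theorems of \cite{NOST} in two ways, each with and without CSI. The first contribution is the exact second-order term of every connected NOST channel, with a remainder of optimal order. It implies the strong converse and closes the gap in \cite{WSA} for all DMCs. The second contribution is the first- and second-order behavior of every NOST channel, with no connectivity assumption.

The main new ingredient is in the converse. An encoder can obtain a variance outside $[V_-,V_+]$ only by using suboptimal letters or by biasing the outputs. We build a test distribution that tracks this bias with two queues and adapts to it. The bias then costs the encoder at least as much as it gains, up to $O(\log n)$.

Several other ingredients are borrowed. The achievability scheme is that of \cite{WSA}, with a new analysis that allows memory and gives a rate of convergence. Comparing a controlled sum with the solution of a nonlinear heat equation is Peng's method \cite{Peng}. Queues that enforce average constraints are common in stochastic optimization \cite{Neely}. For channels that are not connected we use end components \cite{deAlfaro} and the description of optimal stopping by concave majorants \cite{DK}.

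Section~\ref{sec:def} sets up the problem, and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} gives examples, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} lists what remains open.

\section{Problem Definition}\label{sec:def}
\subsection{Notation}
All alphabets are finite. Logarithms are natural unless a base is shown, $\Phi$ is the standard normal distribution function, and $\|\cdot\|$ is the maximum norm. For kernels $W(y|u,y')$ and $q(y|y')$, we write $Wf$ and $qf$ for the average of $f$ over $y$; for example, $(Wf)(y',u)=\sum_yW(y|u,y')f(y',u,y)$. Constants may depend on the channel and on fixed parameters such as $\epsilon$, but never on $n$ or on the code.

\subsection{The Communication Setup}
A NOST channel with input $x\in\cX$, output $y\in\cY$ and state $s\in\cS$ obeys
\begin{equation}
P(y_i,s_i|x^i,s_0^{i-1},y^{i-1},m)=Q(y_i|x_i,s_{i-1})\,Q(s_i|y_i).
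\end{equation}
The message $m$ is uniform on $\{1,\dots,M\}$. An initial output $y_0$ is known to both parties, and $S_0\sim Q(\cdot|y_0)$; Remark~\ref{rem:init} covers other initial laws. In \emph{Setting I} (no CSI), $x_i$ is a function of $(m,y^{i-1})$. In \emph{Setting II} (CSI), it is a function of $(m,s_0^{i-1},y^{i-1})$. The decoder outputs $\hat m(y^n)$.

Let $P_c^*(n,M)$ be the largest average probability of correct decoding. It is non-increasing in $M$. Let $M^*(n,\epsilon)=\max\{M:P_c^*(n,M)\ge1-\epsilon\}$. For $\epsilon\in[0,1)$, the \emph{$\epsilon$-capacity} $C_\epsilon$ is the supremum of the rates $R\ge0$ with $\liminf_nP_c^*(n,\lceil e^{nR}\rceil)\ge1-\epsilon$. The feedback capacity is the case $\epsilon=0$.

As in \cite{NOST}, we use Shannon strategies. Let $\cU$ consist of the constant maps $\cS\to\cX$ in Setting I and of all such maps in Setting II, and put
\begin{equation}
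W(y|u,y')=\sum_sQ(s|y')\,Q(y|u(s),s).
\end{equation}
Given a code, let $U_i$ be the map that the encoder applies to $S_{i-1}$. It is determined by $(m,S_0^{i-2},Y^{i-1})$, and given these variables $S_{i-1}\sim Q(\cdot|Y_{i-1})$. Hence
\begin{equation}\label{eq:markov}
P(y_i|m,u^i,y^{i-1})=W(y_i|u_i,y_{i-1}).
\end{equation}
Conversely, every feedback code for $W$ is a code for the original setting. All that follows therefore applies to both settings. A \emph{policy} is a sequence of conditional probability mass functions (PMFs) $P(u_i|u^{i-1},y^{i-1})$. Together with $W$ and $y_0$, it determines the law of $(U^n,Y^n)$.

\begin{definition}[Connectivity \cite{NOST}]
The channel is \emph{connected} if the directed graph on $\cY$ with an edge $y'\to y$ whenever $\max_uW(y|u,y')>0$ is strongly connected.
\end{definition}

A PMF $\mu(y',u)$ is \emph{stationary} if $Y'$ and $Y$ have the same law under $\mu(y',u)W(y|u,y')$. Theorems 1 and 3 of \cite{NOST} state that the feedback capacity of a connected channel is
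\begin{equation}\label{eq:C}
C=\max_{\mu\text{ stationary}}I_\mu(U;Y|Y').
\end{equation}

\section{Main Results}\label{sec:main}
\subsection{Connected Channels}
The following lemma describes the maximizers in \eqref{eq:C} and supplies the quantities needed for the second-order term.

\begin{lemma}\label{lem:structure}
For a connected channel there are an irreducible kernel $q(y|y')$, positive wherever $\max_uW(y|u,y')>0$, and a function $h:\cY\to\mathbb R$ such that
\begin{equation}\label{eq:xi}
\xi(y',u,y)\triangleq\log\frac{W(y|u,y')}{q(y|y')}+h(y)-h(y')-C
\qquad\text{satisfies}\qquad d\triangleq-W\xi\ge0 .
\end{equation}
Let $\pi$ be the stationary law of $q$. The maximizers in \eqref{eq:C} are exactly the PMFs $\pi(y')P(u|y')$ in which every $P(\cdot|y')$ belongs to
\begin{equation}
\Pi(y')\triangleq\Big\{P:\ \sum_uP(u)d(y',u)=0,\ \ \sum_uP(u)W(\cdot|u,y')=q(\cdot|y')\Big\}.
\end{equation}
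The kernel $q$ is unique, and $h$ is unique up to an additive constant.
\end{lemma}

Let $V_-$ and $V_+$ be the minimum and maximum of $\E_\mu[\xi^2]$ over the maximizers $\mu$. Once $(q,h)$ is known, both are values of linear programs. Put $\sigma_\pm=\sqrt{V_\pm}$. If $V_+>0$, define the distribution function
\begin{equation}
F(r)=\begin{cases}
\dfrac{2\sigma_+}{\sigma_++\sigma_-}\,\Phi(r/\sigma_+),&r<0,\\[2mm]
1-\dfrac{2\sigma_-}{\sigma_++\sigma_-}\,\Phi(-r/\sigma_-),&r\ge0,
\end{cases}
\end{equation}
where the second line is read as $1$ when $\sigma_-=0$. For $\epsilon\in(0,1)$, let
\begin{equation}\label{eq:Gamma}
\Gamma(\epsilon)\triangleq-F^{-1}(1-\epsilon)=\begin{cases}
\sigma_-\Phi^{-1}\Big(\frac{\sigma_++\sigma_-}{2\sigma_-}\,\epsilon\Big),&\epsilon\le\frac{\sigma_-}{\sigma_++\sigma_-},\\[2mm]
-\sigma_+\Phi^{-1}\Big(\frac{\sigma_++\sigma_-}{2\sigma_+}(1-\epsilon)\Big),&\text{otherwise}.
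\end{cases}
\end{equation}

\begin{theorem}[Connected Channels]\label{thm:conn}
Consider a connected NOST channel in either setting.
\begin{enumerate}[label=(\roman*)]
\item If $V_+>0$, there is a constant $K$ such that for all $n\ge2$, $M\ge1$ and $y_0$,
\begin{equation}\label{eq:BE}
\Big|P_c^*(n,M)-F\Big(\frac{nC-\log M}{\sqrt n}\Big)\Big|\le\frac{K\log n}{\sqrt n}.
\end{equation}
Consequently, for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:exp}
\log M^*(n,\epsilon)=nC+\sqrt n\,\Gamma(\epsilon)+O(\log n).
\end{equation}
\item If $V_+=0$, then $nC-O(1)\le\log M^*(n,\epsilon)\le nC+O(n^{1/3})$ for every $\epsilon\in(0,1)$.
\end{enumerate}
\end{theorem}

When $V_-=V_+=V>0$, the coefficient is $\Gamma(\epsilon)=\sqrt V\,\Phi^{-1}(\epsilon)$. The orders of the remainders cannot be reduced in general. For the binary symmetric channel, the remainder in \eqref{eq:exp} is at least $\frac12\log n-O(1)$ even without feedback \cite{PPV}. In (ii), a noiseless channel meets the lower bound, and the ``exotic'' DMC of \cite{PPV} has a term of order $n^{1/3}$ for $\epsilon>1/2$.

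\subsection{Arbitrary Channels}
Without connectivity, the encoder can remain forever in certain parts of the channel, and may take risks to reach better ones.

\begin{definition}[Components]
Let $\cE$ be a non-empty set of pairs $(y',u)$, and let $\cY_\cE$ be the set of their first coordinates. We call $\cE$ an \emph{end component} if $W(\cY_\cE|u,y')=1$ for all $(y',u)\in\cE$, and the transitions made possible by these pairs strongly connect $\cY_\cE$. The maximal end components $\cE_j$ are called \emph{components}. A pair that lies in no component is \emph{transient}.
\end{definition}

The union of two end components that share an output is an end component, so the output sets $\cY_j$ of the components are disjoint. Each component is a connected channel whose input alphabet depends on the previous output. Lemma~\ref{lem:structure}, Theorem~\ref{thm:conn} and their proofs apply to such channels without change. Thus component $j$ has its own $C_j$, $q_j$, $V_{j,\pm}$ and $F_j$.

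Fix a rate $R>0$. A function $p:\cY\times\mathbb R\to[0,1]$, non-decreasing in its second argument, is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $p(y',r)\ge\sum_yW(y|u,y')p(y,r)$ for all $y',u,r$.
\item For $y\in\cY_j$, $p(y,r)=1$ if $C_j>R$, and also if $C_j=R$, $V_{j,+}=0$ and $r>0$.
\item For $y\in\cY_j$ with $C_j=R$ and $V_{j,+}>0$, $p(y,\cdot)=\varphi\circ F_j$ for some concave $\varphi:[0,1]\to[0,1]$ with $\varphi(1)=1$.
\end{enumerate}
The constant $1$ is admissible, and pointwise infima preserve admissibility. Hence there is a least admissible function, which we denote by $p_R$.

\begin{theorem}[Arbitrary Channels]\label{thm:gen}
Consider any NOST channel in either setting, and any $R>0$. If $\log M_n=nR-r\sqrt n+o(\sqrt n)$ with $r\neq0$, then
\begin{equation}
\lim_{n\to\infty}P_c^*(n,M_n)=p_R(y_0,r).
\end{equation}
The same holds for $r=0$, unless some component has $C_j=R$ and $V_{j,+}=0$.
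\end{theorem}

The exception is necessary: for a noiseless channel at capacity, the limit depends on the $o(\sqrt n)$ term.

Let $\alpha_c(y)$ be the largest probability, over all policies, of ever reaching $\bigcup_{j:C_j\ge c}\cY_j$ from $y$. It is the least non-negative function that equals $1$ on this set and satisfies $\alpha_c(y')\ge(W\alpha_c)(y',u)$ for all $(y',u)$, so it is found by a linear program \cite[Ch.~7]{Puterman}.

\begin{corollary}[Feedback Capacity Without Connectivity]\label{cor:cap}
For any NOST channel in either setting and any $\epsilon\in[0,1)$,
\begin{equation}
C_\epsilon=\max\{C_j:\ \alpha_{C_j}(y_0)\ge1-\epsilon\}.
\end{equation}
\end{corollary}

A connected channel has one component, and the case $\epsilon=0$ is then the capacity theorem of \cite{NOST}.

\section{Examples}\label{sec:ex}
In this section information is measured in bits.

\subsection{The POST$(1/2)$ Channel}
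Here the alphabets are binary and $s_i=y_i$. The output equals the input if $x_i=y_{i-1}$, and is a fair bit otherwise \cite{POST}. We have $C=\log_2(5/4)$, $q(y'|y')=4/5$ and $h=0$. The input $x=y'$ gives $\xi=0$. The other input gives $\xi=\pm1$ and is used with probability $2/5$. Therefore
\[
\log_2M^*(n,\epsilon)=n\log_2(5/4)+\sqrt{2n/5}\;\Phi^{-1}(\epsilon)+O(\log n).
\]

\subsection{Memoryless Channels}
If the state is independent of the output, then $W$ is a DMC. It is connected once unreachable outputs are deleted, and $h=0$. Theorem~\ref{thm:conn} thus gives the second-order feedback coding rate of every DMC, and shows that the lower bound of \cite[Th.~2]{WSA} is always tight.

For a case left open in \cite{WSA}, use two channels in parallel. The first is the Z-channel with parameter $1/2$. The second adds noise to a symbol of $\mathbb Z_5$, and the encoder also selects the noise law, either $(\frac14,\frac14,\frac14,\frac14,0)$ or $(\frac12,\frac18,\frac18,\frac18,\frac18)$. Both laws have entropy $2$, and they contribute variances $0$ and $1$. Hence \eqref{eq:exp} holds with $C=2\log_2(5/4)$ and $(V_-,V_+)=(2/5,7/5)$. The variances of individual letters range from $0$ to $2$, but this wider range does not improve the second-order term.

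\subsection{A Channel That Is Not Connected}
Give the POST$(1/2)$ channel a third input. With probability $\beta\in(0,1)$ it leads permanently to a noiseless binary channel on two new outputs, and otherwise it leads to a new absorbing output. The components have capacities $\log_2(5/4)$, $1$ and $0$, so \eqref{eq:C} evaluates to $1$. Starting from the POST component, however, Corollary~\ref{cor:cap} gives $C_\epsilon=\log_2(5/4)$ for $\epsilon<1-\beta$.

At this rate (A1) requires $\varphi\ge\beta$, so the least choice in (A3) is $\varphi(t)=\beta+(1-\beta)t$. For $0<\epsilon<1-\beta$, Theorem~\ref{thm:gen} yields
\[
\log_2M^*(n,\epsilon)=n\log_2(5/4)+\sqrt{2n/5}\;\Phi^{-1}\Big(\frac{\epsilon}{1-\beta}\Big)+o(\sqrt n).
\]
The risky input leaves the capacity unchanged but improves the second-order term.

\section{Proofs}\label{sec:proofs}
We first collect three lemmas, then prove Theorems~\ref{thm:conn} and~\ref{thm:gen}, and finally prove Lemma~\ref{lem:structure}.

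\subsection{Auxiliary Lemmas}
For a policy and a test distribution $\tilde q$ on $\cY^n$, define
\begin{equation}
\imath_k=\sum_{i=1}^k\log\frac{W(Y_i|U_i,Y_{i-1})}{\sum_uP(u|U^{i-1},Y^{i-1})W(Y_i|u,Y_{i-1})},\qquad
\jmath_k=\sum_{i=1}^k\log\frac{W(Y_i|U_i,Y_{i-1})}{\tilde q(Y_i|Y^{i-1})}.
\end{equation}
The first lemma is a version of the standard threshold bounds (cf.\ \cite{PPV,WSA}). It is proved in Appendix~\ref{app:coding}.

\begin{lemma}\label{lem:coding}
For any NOST channel, any $\gamma\in\mathbb R$ and any $\tilde q$, with suprema taken over policies,
\[
\sup\Pr(\imath_n\ge\gamma)-Me^{-\gamma}\ \le\ P_c^*(n,M)\ \le\ \sup\Pr(\jmath_n\ge\gamma)+e^\gamma/M .
\]
\end{lemma}

From here through Section~\ref{sec:pf1}, the channel is connected. Write $\xi_i=\xi(Y_{i-1},U_i,Y_i)$ and $v=W(\xi^2)$. Let $v_+(y')$ and $v_-(y')$ be the maximum and minimum of $\sum_uP(u)v(y',u)$ over $\Pi(y')$, attained by $P_+(\cdot|y')$ and $P_-(\cdot|y')$. By Lemma~\ref{lem:structure}, $V_\pm=\sum_{y'}\pi(y')v_\pm(y')$. Since $q$ is irreducible, the Poisson equations
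\begin{equation}\label{eq:poisson}
g_\pm-qg_\pm=v_\pm-V_\pm
\end{equation}
have solutions $g_\pm:\cY\to\mathbb R$, to which constants may be added freely. The next lemma says that a variance outside the optimal range is either paid for through $d$ or visible in the output.

\begin{lemma}\label{lem:visible}
There are functions $a_\pm(y',y)$ with $qa_\pm=0$, and a constant $c_0>0$, such that for all $(y',u)$,
\begin{equation}\label{eq:visible}
\pm\big(v+Wg_\pm-g_\pm(y')-V_\pm\big)\le Wa_\pm+c_0d .
\end{equation}
\end{lemma}
\begin{proof}
Fix $y'$ and a sign, and let $w(u)$ be the left side. Maximize $\sum_uP(u)w(u)$ over $P\ge0$ supported on $\{u:d(y',u)=0\}$, subject to $\sum_uP(u)W(\cdot|u,y')=q(\cdot|y')$. The feasible set is $\Pi(y')$, so the value is $0$ by \eqref{eq:poisson}. An optimal solution $a(y',\cdot)$ of the dual linear program has $qa=0$, and $Wa\ge w$ wherever $d=0$. A large $c_0$ handles the finitely many pairs with $d>0$.
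\end{proof}

Suppose that $V_+>0$. Let $\tilde F=F$ if $V_->0$, and $\tilde F(r)=2\Phi(r/\sigma_+)$ if $V_-=0$. In both cases $F=\min\{1,\tilde F\}$. Let $V(z)=V_+$ for $z<0$ and $V(z)=V_-$ for $z\ge0$. Define
\begin{equation}
G(z,T)=\tilde F\Big(\frac z{\sqrt T}\Big),\qquad J(z,\tau)=\frac{\sqrt\tau}{\tau+z^2},\qquad \rho(z,\tau)=\frac{J(z,\tau)}{\tau}.
\end{equation}
The function $G$ approximates the probability of success with information surplus $z$ and remaining time $T$. The function $J$ will absorb Taylor remainders. Subscripts denote partial derivatives, and directly from the definition,
\begin{equation}\label{eq:Jz}
J\le\tau^{-1/2},\qquad |J_z|\le J/\sqrt\tau,\qquad |zJ_z|\le2J .
\end{equation}
The following estimates are proved in Appendix~\ref{app:taylor}.

\begin{lemma}\label{lem:taylor}
For every $b$ there is a constant $B$ such that the following holds for all sufficiently large $\tau$. If $T\in[\tau/2,2\tau]$, $|\Delta|,|\Theta|\le b$ and $V(z)>0$, then
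\begin{align}
\Big|G(z+\Delta,T+\Theta)-G-G_z\Big[\Delta-\frac z{2T}\Big(\frac{\Delta^2}{V(z)}+\Theta\Big)\Big]\Big|&\le B\rho,\label{eq:T1}\\
J(z+\Delta,\tau-1)-J-J_z\Delta&\le-\rho/4+BG_z/\tau,\label{eq:T2}\\
G_z\,(\tau+z^2)/\tau^2&\le B\rho.\label{eq:T3}
\end{align}
Functions written without arguments are evaluated at $(z,T)$ or $(z,\tau)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:conn}}\label{sec:pf1}
Both directions use the remaining time $\tau_i=n+L-i$, a surplus $Z_i$, and two \emph{clocks} $T_i^\pm$, for $0\le i\le n$. The \emph{active sign} at time $i$ is $+$ if $Z_i<0$ and $-$ otherwise, and $T_i$ denotes the clock with that sign. If $V_-=0$, there is no second clock and $T_i=T_i^+$.

The proofs involve large constants $\lambda,\Lambda,L,K_0$, chosen in this order, with $L\ge\Lambda$. Since $\Lambda/\tau_i\le1$, the increments of $Z_i$ and $T_i^\pm$ will have a bound $b$ that depends only on the channel. The constant $B$ of Lemma~\ref{lem:taylor} is therefore fixed before $\lambda$.

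\subsubsection{Proof of Converse}
\begin{proposition}\label{prop:conv}
There are constants $K,\eta>0$ such that for each $n\ge2$ and $y_0$ there is a test distribution with $\tilde q(y|y^i)\ge q(y|y_i)/2$ for which every policy satisfies
\begin{align}
\Pr(\jmath_n\ge nC-z)&\le F(z/\sqrt n)+K\log n/\sqrt n&&\text{for all }z,\text{ if }V_+>0,\label{eq:convA}\\
\Pr\Big(\max_{i\le n}(\jmath_i-iC)\ge tn^{1/3}\Big)&\le Ke^{-\eta t}&&\text{for all }t,\text{ if }V_+=0.\label{eq:convB}
\end{align}
\end{proposition}
\begin{proof}
Let $\E_i$ denote expectation given $(U^{i+1},Y^i)$. Assume first that $V_+>0$.

\emph{The test distribution.} Let $\|a\|=\max_\pm\|a_\pm\|$. Choose $\eta>0$ with $\eta\|a\|\le1/4$, and with $\eta\le V_\pm/4$ for each $V_\pm$ that is positive. Let $\kappa=2+2\|a\|^2+\|a\|/\eta$, and take $L\ge\kappa$. Define two queues, driven by the outputs, by $A_0^\pm=0$ and
\begin{equation}\label{eq:queue}
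\theta_i^\pm=A_i^\pm/\tau_i,\qquad A_{i+1}^\pm=\max\{0,\ A_i^\pm+a_\pm(Y_i,Y_{i+1})-\kappa\theta_i^\pm\}.
\end{equation}
If $A_i^\pm\le\eta\tau_i$, then $A_{i+1}^\pm\le\eta(\tau_i-\kappa)+\|a\|\le\eta\tau_{i+1}$. Hence $0\le\theta_i^\pm\le\eta$ for all $i$. Put
\begin{equation}
\tilde q(y|Y^i)=q(y|Y_i)\big(1+\theta_i^+a_+(Y_i,y)+\theta_i^-a_-(Y_i,y)\big).
\end{equation}
This is a PMF because $qa_\pm=0$ and the last factor lies in $[1/2,3/2]$.

Fix a sign and omit it from the notation. Squaring \eqref{eq:queue} and dividing by $2\tau_i$ gives
\[
\theta_i\,a(Y_i,Y_{i+1})\ge\kappa\theta_i^2+\frac{A_{i+1}^2-A_i^2}{2\tau_i}-O(1/\tau_i).
\]
By summation by parts,
\[
\sum_{i=0}^{n-1}\frac{A_{i+1}^2-A_i^2}{2\tau_i}=\frac{A_n^2}{2\tau_{n-1}}-\sum_{i=1}^{n-1}\frac{A_i^2}{2\tau_i\tau_{i-1}}\ge-\frac12\sum_{i=0}^{n-1}\theta_i^2 .
\]
Write $|\theta_i|^2=(\theta_i^+)^2+(\theta_i^-)^2$. We have $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and $\kappa-\frac12-2\|a\|^2\ge1$. Thus every possible output sequence satisfies
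\begin{equation}\label{eq:penalty}
\sum_{i=0}^{n-1}\log\frac{\tilde q(Y_{i+1}|Y^i)}{q(Y_{i+1}|Y_i)}\ge\sum_{i=0}^{n-1}|\theta_i|^2-O(\log n).
\end{equation}

\emph{A supermartingale.} Define
\begin{gather*}
Z_0=z+K_0\log n,\qquad Z_{i+1}=Z_i+\xi_{i+1}-|\theta_i|^2-\Lambda/\tau_i,\\
T_i^\pm=\tau_i+\frac{g_\pm(Y_i)\mp A_i^\pm}{V_\pm},\qquad
\Psi_i=\min\{1,\ G(Z_i,T_i)+\lambda J(Z_i,\tau_i)\},
\end{gather*}
with $g_\pm$ normalized so that $g_+\le0\le g_-$. For large $L$ we have $\tau_i/2\le T_i^+\le\tau_i\le T_i^-\le2\tau_i$. By this ordering, the active clock \emph{minimizes} $G(Z_i,T_i^\pm)$.

We claim that $\E_i\Psi_{i+1}\le\Psi_i$. This is trivial if $\Psi_i=1$, so assume $\Psi_i<1$. Then $V(Z_i)>0$, because $V_-=0$ and $Z_i\ge0$ would give $G\ge1$. Drop the index $i$, let $\pm$ be the active sign, and let $\Delta$ and $\Theta$ be the next increments of $Z$ and $T^\pm$. Put
\[
\delta\triangleq-\E_i\Delta=d(Y_i,U_{i+1})+|\theta|^2+\Lambda/\tau .
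\]
Then $\delta\le b$ and $\E_i\Delta^2=v+O(\delta)$. The increment of $A^\pm$ is at least $a_\pm-\kappa\theta^\pm$, so Lemma~\ref{lem:visible} gives
\begin{align*}
\pm\E_i\Big[\frac{\Delta^2}{V_\pm}+\Theta\Big]
&\le\frac{\pm(v+Wg_\pm-g_\pm(Y_i)-V_\pm)-Wa_\pm+\kappa\theta^\pm+O(\delta)}{V_\pm}\\
&\le\frac{c_0d+\kappa\theta^\pm+O(\delta)}{V_\pm}\le c\sqrt\delta ,
\end{align*}
where $c$ depends only on the channel. Since $-Z=\pm|Z|$ and $2T\ge\tau$,
\begin{equation}\label{eq:amgm}
-\frac Z{2T}\,\E_i\Big[\frac{\Delta^2}{V_\pm}+\Theta\Big]\le\frac{c|Z|\sqrt\delta}{\tau}\le\frac\delta4+\frac{c^2Z^2}{\tau^2}.
\end{equation}
Choose $\lambda=4(c^2+1)B$ and $\Lambda=4\lambda B$. We next show that, for large $L$,
\begin{equation}\label{eq:mono}
G_z+\lambda J_z\ge G_z/2 .
\end{equation}
If $Z\le0$, then $J_z\ge0$. If $0<Z\le2\sqrt{V_-T}$, then $G_z\ge\tilde F'(0)e^{-2}/\sqrt{2\tau}$, while $|J_z|\le1/\tau$. If $Z>2\sqrt{V_-T}$, then $\Psi_i<1$ and the bound $\Phi(-x)\le\Phi'(x)/x$ give $\lambda J<1-G\le V_-TG_z/Z$. In this case $\lambda|J_z|\le2V_-TG_z/Z^2\le G_z/2$ by \eqref{eq:Jz}. This proves \eqref{eq:mono}. Now
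\begin{align*}
\E_i\Psi_{i+1}-\Psi_i
&\stackrel{(a)}\le\E_i\big[G(Z+\Delta,T+\Theta)+\lambda J(Z+\Delta,\tau-1)\big]-G-\lambda J\\
&\stackrel{(b)}\le-(G_z+\lambda J_z)\delta+\frac{G_z\delta}4+\Big((c^2+1)B-\frac\lambda4\Big)\rho+\frac{\lambda BG_z}\tau\\
&\stackrel{(c)}\le-\frac{G_z}4\Big(\delta-\frac\Lambda\tau\Big)\le0,
\end{align*}
where
\begin{enumerate}[label=(\alph*)]
\item holds because the active clock at time $i+1$ minimizes $G$;
\item uses Lemma~\ref{lem:taylor} and \eqref{eq:amgm}; and
\item uses \eqref{eq:mono} and the choice of $\lambda$ and $\Lambda$.
\end{enumerate}

\emph{Conclusion for $V_+>0$.} The terms in $h$ telescope, so \eqref{eq:penalty} implies $z+\jmath_n-nC\le Z_n-\log n$ when $K_0$ is large. On $\{\jmath_n\ge nC-z\}$ we therefore have $\Psi_n\ge F(\log n/\sqrt{2L})=1-O(1/n)$. Since $\Psi_n\ge0$,
\[
\Pr(\jmath_n\ge nC-z)\le\Psi_0+O(1/n)\le F(Z_0/\sqrt{T_0})+O(1/\sqrt n).
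\]
Here $T_0=n+O(1)$, and both $F'(r)$ and $rF'(r)$ are bounded. This gives \eqref{eq:convA}, uniformly in $z$.

\emph{The case $V_+=0$.} Now $v_+\equiv0$ and $g_+$ is constant, so \eqref{eq:visible} reads $v\le Wa_++c_0d$. Put $s=\eta n^{-1/3}$, $\tilde q=q\,(1+2sa_+)$ and $\Delta=\xi-\log(1+2sa_+)$. Take $\eta$ so small that $2s\|a_+\|\le1/2$, $|s\Delta|\le1$ and $2sc_0\le1$. Then $\E_i\Delta\le-d-2sWa_++O(s^2)$ and $\E_i\Delta^2\le2v+O(s^2)$. Using $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E_ie^{s\Delta}\le1-sd+2s^2(v-Wa_+)+O(s^3)\le1+O(1/n).
\]
The partial sums of the $\Delta$'s differ from $\jmath_i-iC$ by at most $2\|h\|$. The maximal inequality for non-negative supermartingales gives \eqref{eq:convB}.
\end{proof}

\subsubsection{Proof of Achievability}
\begin{proposition}\label{prop:ach}
If $V_+>0$, there is a constant $K$ such that for all $n\ge2$, $y_0$ and $z$, some policy makes the outputs a Markov chain with kernel $q$ and satisfies
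\[
\Pr(\imath_n\ge nC-z)\ge F(z/\sqrt n)-K\log n/\sqrt n .
\]
For this policy, $\imath_n=\sum_i\log\big(W(Y_i|U_i,Y_{i-1})/q(Y_i|Y_{i-1})\big)$.
\end{proposition}
\begin{proof}
This time normalize $g_-\le0\le g_+$, and define
\begin{gather*}
Z_0=z-K_0\log n,\qquad Z_{i+1}=Z_i+\xi_{i+1}+\Lambda/\tau_i,\\
T_i^\pm=\tau_i+g_\pm(Y_i)/V_\pm,\qquad \Psi_i=G(Z_i,T_i)-\lambda J(Z_i,\tau_i).
\end{gather*}
Since $T_i^-\le T_i^+$, the active clock \emph{maximizes} $G(Z_i,T_i^\pm)$. The policy draws $U_{i+1}$ from $P_\pm(\cdot|Y_i)$ with the active sign. Both choices induce the output law $q(\cdot|Y_i)$, which gives the Markov property and the formula for $\imath_n$.

Let $\E_i$ denote expectation given $(U^i,Y^i)$, and suppose that $V(Z_i)>0$. With $\Delta$ and $\Theta$ defined as before, $\E_i\Delta=\Lambda/\tau$, and \eqref{eq:poisson} gives $\E_i[\Delta^2/V_\pm+\Theta]=\Lambda^2/(V_\pm\tau^2)$. By Lemma~\ref{lem:taylor},
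\[
\E_i\Psi_{i+1}-\Psi_i\ge(\Lambda-\lambda B)\frac{G_z}\tau+\Big(\frac\lambda4-B\Big)\rho-\frac{\lambda\Lambda|J_z|}\tau-\frac{\Lambda^2|Z|G_z}{V_\pm\tau^3}.
\]
Take $\lambda=4(B+2)+3b\tilde F'(0)$ and $\Lambda=\lambda B$. By \eqref{eq:Jz} and \eqref{eq:T3}, each of the last two fractions is at most $\rho$ when $L$ is large. Hence, for any value of $Z_0$,
\begin{equation}\label{eq:sub}
\E_i\Psi_{i+1}\ge\Psi_i\qquad\text{whenever }V(Z_i)>0 .
\end{equation}

For large $K_0$ we have $z+\imath_n-nC\ge Z_n+\log n$, so it suffices to bound $\Pr(Z_n\ge-\log n)$ from below. If $V_->0$, then
\begin{equation}\label{eq:terminal}
\Psi_n\le\mathbf 1\{Z_n\ge-\log n\}+F(-\log n/\sqrt{2L}).
\end{equation}
If $V_-=0$, then $\xi=0$ almost surely under $P_-$, so $Z_i$ remains non-negative once it is non-negative. We may thus assume $Z_0<0$, and stop $\Psi$ at the first $i$ with $Z_i\ge0$. At that time $Z_i\le b$, so $G\le1+b\tilde F'(0)\sqrt{2/\tau_i}$ and, for $L\ge b^2$, $J\ge1/(2\sqrt{\tau_i})$. Hence $\Psi_i\le1$, and the stopped process satisfies \eqref{eq:terminal}. In both cases \eqref{eq:sub} gives
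\[
\Pr(Z_n\ge-\log n)\ge\Psi_0-O(1/n)\ge F(z/\sqrt n)-O(\log n/\sqrt n).\qedhere
\]
\end{proof}

\subsubsection{Completion of the Proof}
Let $V_+>0$. Apply Lemma~\ref{lem:coding} with $\gamma=\log M+\log n$ in the lower bound and $\gamma=\log M-\log n$ in the upper bound. Since $F$ is Lipschitz, the two propositions give \eqref{eq:BE}. Since $F'$ is continuous and positive near $F^{-1}(1-\epsilon)$, \eqref{eq:exp} follows.

Let $V_+=0$. Under $P_+$ we have $\imath_n\ge nC-2\|h\|$ almost surely, and Lemma~\ref{lem:coding} gives the lower bound in (ii). If $\log M\ge nC+tn^{1/3}+t$, the same lemma and \eqref{eq:convB} give $P_c^*\le Ke^{-\eta t}+e^{-t}$, which is less than $1-\epsilon$ for large $t$. \qed

\begin{remark}\label{rem:init}
An arbitrary law of $S_0$, as in \cite{NOST}, is modeled by adjoining an initial output that never recurs. Theorem~\ref{thm:gen} covers the enlarged channel. Theorem~\ref{thm:conn} also remains true. The first channel use contributes $0$ to $\imath_n$ if its input is fixed, and at most $\log|\cY|$ to $\jmath_n$ if $\tilde q(y_1)$ is uniform. The propositions then apply from $Y_1$ on.
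\end{remark}

\subsection{Proof of Theorem~\ref{thm:gen} and Corollary~\ref{cor:cap}}
We begin with three observations.

First, a function satisfying (A1) is constant in $y$ on each $\cY_j$. Indeed, if $y'$ minimizes it over $\cY_j$, so does every successor of $y'$ under $\cE_j$. Also, a function $\varphi$ as in (A3) is non-decreasing and satisfies $\varphi(t)\ge t$, so it is continuous on $(0,1]$.

Second, $p_R(y,\cdot)$ is continuous at every $r$ covered by the theorem. To see this, let $f$ equal $p_R$ at the points $(y,r)$ to which (A2) or (A3) applies, and $0$ elsewhere. Let $p'(\cdot,r)$ be the least majorant of $f(\cdot,r)$ that satisfies (A1). Then $f\le p'\le p_R$, so $p'$ is admissible and equals $p_R$. Taking the least majorant is monotone and commutes with adding constants, so it is $1$-Lipschitz in the maximum norm. Finally, $f$ is continuous at the stated values of $r$.

Third, let $N$ be the number of times $i\le n$ at which $(Y_{i-1},U_i)$ is transient. Then
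\begin{equation}\label{eq:N}
\E N=O(1)\quad\text{uniformly over $n$ and all policies.}
\end{equation}
The support of a stationary $\mu$ splits into recurrent classes, each of which is an end component. Hence the maximum mass that a stationary $\mu$ gives to transient pairs is $0$. The dual linear program provides $\ell:\cY\to\mathbb R$ with $\mathbf 1\{(y',u)\text{ is transient}\}\le\ell(y')-(W\ell)(y',u)$. Summing along the process gives $\E N\le2\|\ell\|$.

\subsubsection{Proof of Converse}
Attach a flag to $Y_i$ whenever $(Y_{i-1},U_i)$ is transient, and show the flags to the decoder. The upper bound of Lemma~\ref{lem:coding} applies to this enlarged output.

We define a test distribution recursively in the horizon $n$. Until the first flag, each step produces a flag and a uniform output with probability $1/(n+1)$. Otherwise it produces an unflagged output from a law $\tilde q$ attached to the component $j$ of the initial output. This law is that of Proposition~\ref{prop:conv} if $C_j=R$ and $n\ge2$, and is $q_j$ otherwise. It is arbitrary if the initial output is in no component. After a flag at time $i$, the construction restarts from $Y_i$ with horizon $n-i$.

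Let $\hat\jmath_n$ be the log-likelihood ratio against this distribution. Each step contributes at most $O(\log n)$ to it. Define
\[
\overline p_{k,n}(y_0,z)=\sup\Pr(\hat\jmath_n\ge nR-z,\ N<k),
\]
with the supremum over policies. We prove by induction on $k$ that
\begin{equation}\label{eq:ind}
\limsup_n\overline p_{k,n}(y_0,r\sqrt n)\le p_R(y_0,r')\qquad\text{for all }y_0\text{ and all }r<r'.
\end{equation}
Given \eqref{eq:ind}, Lemma~\ref{lem:coding} and \eqref{eq:N} yield $\limsup_nP_c^*(n,M_n)\le p_R(y_0,r')+O(1/k)$ for every $r'>r$. Letting $k\to\infty$ and $r'\downarrow r$ proves the converse.

The case $k=0$ is trivial. Assume \eqref{eq:ind} for $k$, fix a policy, and let $H$ be the event that defines $\overline p_{k+1,n}(y_0,r\sqrt n)$. Put $n_0=\lceil n^{1/4}\rceil$. Let $\nu$ be the number of steps before the first flag, truncated at $n-n_0$. It is a stopping time for the histories $(U^{i+1},Y^i)$. Put
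\[
\tau=n-\nu,\qquad Z=r\sqrt n+\jmath_\nu-\nu R,\qquad\psi=p_R(y_0,\cdot),
\]
where $\jmath$ is computed with $\tilde q$. The factors $n/(n+1)$ of the first $\nu$ steps add at most $1$ to $\hat\jmath_n$. Condition on $(U^{\nu+1},Y^\nu)$. The following two facts hold uniformly over policies and histories.
\begin{enumerate}[label=(\alph*)]
\item Fix $r_1<r_2$. If $\tau>n_0$ and $Z\le r_1\sqrt\tau$, then $H$ has conditional probability at most $\psi(r_2)+o(1)$. Indeed, the next step is flagged, so this probability is at most
\[
\sum_yW(y|U_{\nu+1},Y_\nu)\,\overline p_{k,\tau-1}\big(y,Z+O(\log n)\big).
\]
Now use $\log n=o(\sqrt{n_0})$, the induction hypothesis, (A1), and $p_R(Y_\nu,\cdot)=\psi$.
\item If $\tau=n_0$ and $Z\le-n^{1/3}$, then $H$ is impossible for large $n$, since the remaining steps contribute at most $O(n_0\log n)$.
\end{enumerate}
If $y_0$ is in no component, then $\nu=0$ and (a) suffices. If $\psi(r')=1$, there is nothing to prove. By (A2), two cases remain for the component $j$ of $y_0$.

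\emph{Case 1: $C_j<R$, or else $C_j=R$, $V_{j,+}=0$ and $r<0$.} Put $c_1=(R-C_j)/2$. With probability $1-o(1)$,
\begin{equation}\label{eq:drift}
\jmath_\nu-\nu R\le n^{2/5}-c_1\nu .
\end{equation}
To verify this, continue the policy inside the component after time $\nu$. If $c_1=0$, apply \eqref{eq:convB}. If $c_1>0$, the variables $\xi_i-c_1$ are bounded and have conditional mean at most $-c_1$. So $\exp(s\sum_{l\le i}(\xi_l-c_1))$ is a supermartingale for a small fixed $s>0$, and the maximal inequality applies.

Choose $r_1\in(r,r')$, with $r_1<0$ if $r<0$. For large $n$, \eqref{eq:drift} gives $Z\le r_1\sqrt n-c_1\nu$. This is at most $r_1\sqrt\tau$: the claim is clear if $r_1<0$, and otherwise $c_1>0$ and $\sqrt n-\sqrt\tau\le\nu/\sqrt n$. It is also at most $-n^{1/3}$ when $\tau=n_0$. By (a) and (b), $\Pr(H)\le\psi(r')+o(1)$.

\emph{Case 2: $C_j=R$ and $V_{j,+}>0$.} Here $\psi=\varphi\circ F_j$ is continuous and non-decreasing, with limit $1$ at $+\infty$. Finitely many points cut $\mathbb R$ into intervals on which $\psi$ varies by as little as we wish. Apply (a) at these points when $\tau>n_0$, and use (b) when $\tau=n_0$. With $Z'=Z+2n^{1/3}$, the conditional probability of $H$ is then at most $\psi(Z'/\sqrt\tau)+o(1)$, uniformly. By Jensen's inequality,
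\begin{equation}\label{eq:jensen}
\Pr(H)\le\varphi\big(\E F_j(Z'/\sqrt\tau)\big)+o(1).
\end{equation}

To bound the expectation, consider another policy, which stays inside the component. It follows the given policy for $\nu$ steps, discards $U_{\nu+1}$, and then runs the policy of Proposition~\ref{prop:ach} with horizon $\tau$ and $z=Z'$. The last $\tau$ outputs have kernel $q_j$. By Markov's inequality, their log-likelihood ratio of $\tilde q$ to $q_j$ exceeds $\log n$ with probability at most $1/n$. Under the new policy, therefore,
\[
\E F_j(Z'/\sqrt\tau)-o(1)\le\Pr\big(\jmath_n\ge nR-r\sqrt n-2n^{1/3}-\log n\big)\le F_j(r)+o(1),
\]
by Propositions~\ref{prop:ach} and~\ref{prop:conv}, respectively. With \eqref{eq:jensen} this gives $\Pr(H)\le\psi(r)+o(1)$ and completes the induction. \qed

\subsubsection{Proof of Achievability}
Define
\[
\underline p_n(y_0,z)=\sup\Pr(\imath_n\ge nR-z),\qquad
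\underline p(y,r)=\sup_{r'<r}\ \liminf_n\underline p_n(y,r'\sqrt n).
\]
By Lemma~\ref{lem:coding}, $\liminf_nP_c^*(n,M_n)\ge\underline p(y_0,r)$. It suffices to show that $\underline p$ is admissible, since then $\underline p\ge p_R$. It is clearly non-decreasing in $r$. We use the fact that $\imath$ is additive when policies are concatenated.

A fixed first input $u$ contributes $0$ to $\imath_n$. Hence $\underline p_n(y',z)\ge\sum_yW(y|u,y')\underline p_{n-1}(y,z-R)$, which gives (A1). If $P_+$ of component $j$ is used throughout, then $\imath_n-nC_j$ is within $O(1)$ of a martingale with bounded increments. This martingale is $o(n)$ in probability, and it vanishes if $V_{j,+}=0$. This gives (A2).

For (A3), let $C_j=R$ and $V_{j,+}>0$. Write $F=F_j$, and let $\psi(r)$ be the common value of $\underline p(\cdot,r)$ on $\cY_j$. Proposition~\ref{prop:ach} gives $\psi\ge F$, so it remains to show that $\psi\circ F^{-1}$ is concave on $(0,1)$. Take
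\[
r_1<r''<r'<r<r_2\qquad\text{with }F(r_2)<1 .
\]
Run the policy in the proof of Proposition~\ref{prop:ach} from $Z_0=r''\sqrt n$. Stop at the first time $\nu$ at which $Z_\nu/\sqrt{\tau_\nu}\notin(r_1,r_2)$ or $n-\nu\le\sqrt n$. Inequality \eqref{eq:sub} holds before $\nu$, because $V_{j,-}=0$ forces $r_2<0$. Increments are bounded, so $Z_\nu/\sqrt{\tau_\nu}\in[r_1-o(1),r_2+o(1)]$. Let $H=\{Z_\nu>r_1\sqrt{\tau_\nu}\}$. Optional stopping gives
\begin{equation}\label{eq:exit}
F(r'')\le(1-\Pr(H))F(r_1)+\Pr(H)F(r_2)+o(1).
\end{equation}
Next,
\[
r'\sqrt n+\imath_\nu-\nu R\ge Z_\nu+(r'-r'')\sqrt n-O(\log n).
\]
For large $n$, the right side is always at least $r_1\sqrt{n-\nu}$. On $H$ it is at least $r_2\sqrt{n-\nu}$, since there either $Z_\nu\ge r_2\sqrt{\tau_\nu}$, or both $|Z_\nu|$ and $\sqrt{n-\nu}$ are $O(n^{1/4})$.

After time $\nu$, continue with a policy that is within $o(1)$ of optimal for the remaining $n-\nu\ge\sqrt n-1$ steps. By \eqref{eq:exit} and $\psi(r_2)\ge\psi(r_1)$,
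\[
\psi(r)\ge(1-t)\psi(r_1)+t\psi(r_2),\qquad t=\frac{F(r'')-F(r_1)}{F(r_2)-F(r_1)}.
\]
Letting $r''\uparrow r$ proves concavity. \qed

\subsubsection{Proof of Corollary~\ref{cor:cap}}
If $R>0$ differs from every $C_j$, then (A3) is vacuous and $p_R(y,r)=\alpha_R(y)$. By Theorem~\ref{thm:gen}, such a rate is $\epsilon$-achievable exactly when $\alpha_R(y_0)\ge1-\epsilon$. The function $R\mapsto\alpha_R(y_0)$ is a non-increasing, left-continuous step function with jumps only at the $C_j$. It equals $0$ above $\max_jC_j$, and by \eqref{eq:N} it equals $1$ at $\min_jC_j$. The formula follows. \qed

\subsection{Proof of Lemma~\ref{lem:structure}}
The function $I_\mu(U;Y|Y')=H(Y|Y')-H(Y|U,Y')$ is concave in $\mu$ \cite[Ths.~2 and~4]{NOST}, and stationarity is a linear constraint. By connectivity, uniform inputs give a strictly positive stationary $\mu$. A concave program with affine constraints, a finite value, and a feasible point in the relative interior of its domain has Lagrange multipliers \cite[Th.~28.2]{Rock}. Hence there is $h$ with
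\[
I_\mu(U;Y|Y')+\E_\mu[h(Y)-h(Y')]\le C\qquad\text{for every PMF }\mu .
\]

Fix $y'$, and let $P$ maximize $f(P)=I(U;Y|Y'=y')+\E[h(Y)|Y'=y']$. Then $f(P)\le C+h(y')$. Let $q(\cdot|y')$ be the output law induced by $P$. The derivative of $f$ at $P$ toward the point mass at $u$ is
\[
D\big(W(\cdot|u,y')\,\|\,q(\cdot|y')\big)+(Wh)(y',u)-f(P),
\]
and it must be non-positive. This proves $d\ge0$. It also shows that every divergence is finite, so $q$ is positive on every possible transition and is irreducible.

For any stationary $\mu$, the terms in $h$ cancel, and
\[
C-I_\mu(U;Y|Y')=\E_\mu d+\sum_{y'}\mu(y')\,D\big(\mu_{Y|Y'=y'}\,\|\,q(\cdot|y')\big).
\]
For a maximizer both terms vanish. Its $Y'$-marginal is then invariant under $q$, so it equals $\pi>0$, and $\mu(\cdot|y')\in\Pi(y')$ for all $y'$. Conversely, every PMF of this form is stationary and makes both terms vanish.

Finally, $q$ is the output kernel of any maximizer, and $(h-qh)(y')=I_\mu(U;Y|Y'=y')-C$ for that maximizer. By irreducibility this determines $h$ up to a constant. \qed

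\section{Conclusions and Further Work}\label{sec:concl}
The first- and second-order behavior of feedback codes has been determined for all finite NOST channels, with or without CSI at the encoder. For connected channels, including all DMCs, timid/bold coding is optimal to within $O(\log n)$ whenever $V_+>0$.

We have not determined the coefficient of $\log n$ in \eqref{eq:exp}, and Theorem~\ref{thm:gen} comes with no rate of convergence. Our proofs also rely on finite alphabets and instantaneous feedback, so the questions of \cite{NOST} on countable outputs and on delayed, noisy or absent feedback are not addressed here.

\appendices
\section{Proof of Lemma~\ref{lem:coding}}\label{app:coding}
For the lower bound, fix a policy. For each message, independently draw a code tree: the label at node $y^{i-1}$ is drawn from $P(\cdot|u^{i-1},y^{i-1})$, where $u^{i-1}$ are the labels of its ancestors. The decoder computes $e^{\imath_n}$ along the received path in each tree, with $0/0=0$, and selects a message for which this is at least $e^\gamma$.

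For the transmitted message, $(U^n,Y^n)$ has the law given by the policy. Any other tree is independent of $Y^n$, and for each fixed $y^n$ its statistic has mean
\[
\sum_{u^n}\prod_{i=1}^n\frac{P(u_i|u^{i-1},y^{i-1})W(y_i|u_i,y_{i-1})}{\sum_uP(u|u^{i-1},y^{i-1})W(y_i|u,y_{i-1})}\le1,
\]
as is seen by summing over $u_n,\dots,u_1$ in turn. By Markov's inequality and the union bound, a wrong message passes the test with probability at most $Me^{-\gamma}$. Some realization of the trees performs at least as well as the average.

For the upper bound, fix a code. By \eqref{eq:markov}, the law of $(U^n,Y^n)$ arises from a policy. The probability of correct decoding together with $\jmath_n<\gamma$ is at most
\[
\frac1M\sum_{y^n}e^\gamma\tilde q(y^n)\sum_{u^n}\prod_{i=1}^nP\big(u_i|\hat m(y^n),u^{i-1},y^{i-1}\big)=\frac{e^\gamma}M .
\]
\qed

\section{Proof of Lemma~\ref{lem:taylor}}\label{app:taylor}
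On each half-line, $\tilde F'(r)=\tilde F'(0)e^{-r^2/(2V)}$, where $V$ is one of the positive numbers among $V_\pm$. Thus $\tilde F$ is twice continuously differentiable, $\tilde F''$ is Lipschitz, and the first three derivatives decay faster than any power of $|r|$. With $r=z/\sqrt T$,
\[
G_z=\frac{\tilde F'}{T^{1/2}},\quad G_{zzz}=\frac{\tilde F'''}{T^{3/2}}\ \ (z\ne0),\quad
G_{zT}=-\frac{\tilde F'+r\tilde F''}{2T^{3/2}},\quad G_{TT}=\frac{3r\tilde F'+r^2\tilde F''}{4T^2}.
\]
Since $\rho=\tau^{-3/2}(1+z^2/\tau)^{-1}$, the first identity gives \eqref{eq:T3}. The other three derivatives are $O(\rho)$ throughout the box of radius $b$ around $(z,T)$. By Taylor's theorem,
\[
G(z+\Delta,T+\Theta)=G+G_z\Delta+\tfrac12G_{zz}\Delta^2+G_T\Theta+O(\rho).
\]
Substituting $G_{zz}=-zG_z/(V(z)T)$ and $G_T=-zG_z/(2T)$ gives \eqref{eq:T1}.

Let $\omega=\tau/(\tau+z^2)$. Differentiation gives $J_\tau=(\frac12-\omega)\rho$. On $[z-b,z+b]\times[\tau-1,\tau]$ it also gives $J_{zz}=O(\omega\rho)$, $J_{z\tau}=O(\rho/\sqrt\tau)$ and $J_{\tau\tau}=O(\rho/\tau)$. Hence
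\[
J(z+\Delta,\tau-1)-J-J_z\Delta=-\rho/2+O\big((\omega+\tau^{-1/2})\rho\big).
\]
There is a constant $r_0$ such that the last term is at most $\rho/4$ when $\tau$ is large and $|z|\ge r_0\sqrt\tau$. When $|z|\le r_0\sqrt\tau$, the positivity of $\tilde F'$ gives $\rho\le\tau^{-3/2}=O(G_z/\tau)$. This proves \eqref{eq:T2}. \qed

\end{document}
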